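\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}
\title[Algebraic relations between coefficients]{Algebraic relations between the coefficients of half-integral weight harmonic Maa\ss{} forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Zagier, Bruinier--Funke, Bruinier--Ono and Alfes, twisted traces of singular moduli are Fourier coefficients of harmonic Maa\ss{} forms of half-integral weight. We determine the polynomial relations between these numbers at every large index $d$. Apart from explicit linear relations, there is none of bounded degree and height at most $\exp(d^{1/2-\varepsilon})$, and the exponent $1/2$ is optimal. It follows that a fixed non-trivial equation between the leading coefficients of the Hilbert class polynomial holds for only finitely many imaginary quadratic fields. The same is true for equations between $p(n)$, $\mathrm{spt}(n)$ and the coefficients of Ramanujan's mock theta function $f(q)$. The proof uses a transcendence measure for $\pi$ and the recently established zero-free half-plane for Dirichlet $L$-functions.
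\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier \cite{Zag} discovered that the traces of the singular moduli of discriminant $-d$ are the coefficients of a weakly holomorphic modular form of weight $3/2$. Bruinier and Funke \cite{BF06} explained this by a theta lift, which Bruinier and Ono \cite{BO} adapted to obtain a finite algebraic formula for the partition function. Alfes \cite{Alf}, building on \cite{AE}, extended the lift to twisted traces of harmonic Maa\ss{} forms of every weight $-2k$.

These results attach infinitely many numbers to each index $d$, and express all of them through CM values. The lifts are linear, so they produce linear identities between these numbers. They do not show whether there are further identities, which might be nonlinear or might hold only on a sparse set of indices. In this paper we answer this question.

Equations between a \emph{bounded} number of singular moduli are governed by the Andr\'e--Oort theorem of Andr\'e \cite{And} and Pila \cite{Pila}; see \cite{Spe} for a non-holomorphic analog. A trace involves about $\sqrt d$ singular moduli, so these theorems do not apply. Closest to our approach are the method of the dominant singular modulus \cite{ABP} and the work of Bilu, Luca and Pizarro-Madariaga \cite{BLP}, who play small split primes against trinomial equations. Dominant terms do not suffice here. For instance, the trace of $j^2$ is asymptotic to the square of the trace of $j$. If we keep any fixed number of terms in the expansions of these two traces, we obtain polynomials in a single exponential, and these are algebraically dependent.

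To state the results we need some notation. Let $g\geq1$ be an integer and $0<\varepsilon<1/2$. We call a polynomial \emph{$(g,\varepsilon)$-small at $d$} if
\begin{enumerate}
\item its total degree is at most $g$,
\item its coefficients are algebraic integers in a number field of degree at most $g$,
\item all their conjugates have absolute value at most $\exp(d^{1/2-\varepsilon})$.
\end{enumerate}
A family of vectors $x(d)\in\C^\nu$ is called \emph{generic} if for all $g$ and $\varepsilon$ there is a $d_0$ such that
\[
 \abs{P(x(d))}\geq\exp(d^{1/2-\varepsilon})
\]
for all $d\geq d_0$ and all non-constant $P$ that are $(g,\varepsilon)$-small at $d$. The polynomial may vary arbitrarily with $d$. For example, its coefficients may involve $\sqrt d$, class numbers, or Ramanujan's $\tau(d)$.

We write $e(z)=e^{2\pi iz}$ and $q=e(z)$. Our harmonic Maa\ss{} forms are, at each cusp, a polynomial in $q^{-1}$ up to an exponentially decaying function. The terms with negative exponent form the \emph{polar part}.

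\begin{theorem}\label{thm:forms}
Let $G_1,\dots,G_\nu$ be harmonic Maa\ss{} forms for $\G_0(4)$ in Kohnen's plus space, with weights in $3/2+2\Z$ and algebraic polar parts. Assume that the forms of any one weight have linearly independent polar parts. Let $c_i(d)$ be the $d$-th coefficient of the holomorphic part of $G_i$. Then the vectors
\[
 (c_1(d),\dots,c_\nu(d)),\qquad 0<d\equiv0,3\pmod 4,
\]
are generic.
\end{theorem}

\begin{remark}
The assumption is necessary, since forms without poles have coefficients of polynomial growth. The exponent $1/2$ is optimal. Indeed, if the $c_i(d)$ are integers and $\nu\geq2$, the box principle gives a relation of degree at most $g$ and height $\exp(O(\sqrt d/g))$ for all large $d$.
\end{remark}

We deduce this from a result on traces of any square-free level $N$. Let $\Delta$ be a fundamental discriminant, possibly $1$, which is a square modulo $4N$, and fix $r$ with $r^2\equiv\Delta\pmod{4N}$. An \emph{index} is a pair $(d,h)$ with $d>0$, $h\in\Z/2N\Z$ and $-\sgn(\Delta)d\equiv h^2\pmod{4N}$. Throughout we put
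\[
 D=\abs{\Delta}d,\qquad\beta=rh.
\]
Let $\cQ_{N,D,\beta}$ be the set of positive definite integral forms $Q=[a,b,c]$ of discriminant $-D$ with $N\mid a$ and $b\equiv\beta\pmod{2N}$, and let $\alpha_Q=(-b+i\sqrt D)/2a$. For $k\geq0$ let $H_{-2k}(N)$ be the space of harmonic Maa\ss{} forms of weight $-2k$ for $\G_0(N)$. For $f$ in this space we put $\partial f=(4\pi)^{-k}R_{-2k}^kf$, where $R^k_{-2k}$ is the iterated raising operator, and
\[
 \mt_\Delta(f;d,h)=\sum_{Q\in\G_0(N)\backslash\cQ_{N,D,\beta}}\frac{\chi_\Delta(Q)}{|\overline\G_Q|}\,\partial f(\alpha_Q).
\]
Here $\chi_\Delta$ is the genus character and $\overline\G_Q$ is the stabilizer of $Q$ in $\G_0(N)/\{\pm1\}$. The traces in \cite{Alf} also include negative definite forms. Up to normalization they are our traces of $f+\sgn(\Delta)f|W_N$, where $W_{N'}$ denotes the Atkin--Lehner involution attached to $N'\mid N$.

Some traces are small for a simple reason. Let $U_k(D)\subset H_{-2k}(N)$ be spanned by the forms without poles and by the forms $\varphi-\varphi|W_p$, where $p$ is a prime dividing $N$ and
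\[
 \varphi\in H_{-2k}(N)\ \text{ if }p\mid D,\qquad\varphi\in H_{-2k}(N/p)\ \text{ if }p\nmid D.
\]
The trace of an element of $U_k(D)$ is $0$ for $k\geq1$, and it is the trace of a constant for $k=0$. We show that there are no other relations.

\begin{theorem}\label{thm:traces}
For $1\leq i\leq\nu$ let $f_i\in H_{-2k_i}(N)$ have algebraic polar parts at all cusps, and let $\Delta_i$ be as above, all of the same sign. Fix $N_0\mid N$. Assume that for each pair $(k,\Delta)$ the $f_i$ with $(k_i,\Delta_i)=(k,\Delta)$ are linearly independent modulo $U_k(\abs{\Delta}N_0)$. Then the vectors
\[
 \mt(d,h)=\big(\mt_{\Delta_1}(f_1;d,h),\dots,\mt_{\Delta_\nu}(f_\nu;d,h)\big),\qquad\gcd(d,N)=N_0,
\]
are generic.
\end{theorem}

Without the independence assumption we obtain a statement of Mordell--Lang type: infinite sets of traces have linear Zariski closure over $\overline\Q$.

\begin{corollary}\label{cor:ML}
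Let $f_i$, $\Delta_i$ and $N_0$ be as in Theorem \ref{thm:traces}, with all $k_i\geq1$ and with no independence assumption. There is a linear subspace $V\subset\C^\nu$, defined over $\overline\Q$, which contains $\mt(d,h)$ whenever $\gcd(d,N)=N_0$ and has the following property. If $P\in\overline\Q[x,y_1,\dots,y_\nu]$ vanishes at $(d,\mt(d,h))$ for infinitely many such indices, then $P$ vanishes on $\C\times V$.
\end{corollary}

\begin{example}
Let $H(d)$ be the Hurwitz class number, and expand Zagier's class polynomial as
\[
 \prod_{Q}(X-j(\alpha_Q))^{1/|\overline\G_Q|}=X^{H(d)}\big(1+e_1(d)X^{-1}+e_2(d)X^{-2}+\cdots\big),
\]
where $Q$ runs over the $\mathrm{SL}_2(\Z)$-classes of positive definite forms of discriminant $-d$. For fundamental $-d<-4$ this is the Hilbert class polynomial. For each $\nu$ the vectors $(e_1(d),\dots,e_\nu(d))$ are generic. In particular, for every non-zero complex polynomial $P$ the equation
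\[
 P(d,e_1(d),\dots,e_\nu(d))=0
\]
has only finitely many solutions. The single equation $e_\nu(d)=0$ already contains Heilbronn's theorem that class numbers tend to infinity.
\end{example}

\begin{example}
Let $p(n)$ be the partition function, $\mathrm{spt}(n)$ the smallest parts function, and $a_f(n)$ the $n$-th coefficient of Ramanujan's third order mock theta function $f(q)$. For every non-zero complex polynomial $P$ there are only finitely many $n$ with
\[
 P(n,p(n),\mathrm{spt}(n),a_f(n))=0.
\]
\end{example}

\begin{remark}
One input is very recent and is cited from preprints, namely the zero-free half-plane for Dirichlet $L$-functions \cite{OAI,Liu}. It enters only in Lemma \ref{lm:primes}. If one uses the large sieve in its place, the lower bounds in Theorems \ref{thm:forms} and \ref{thm:traces} still hold for all but $X^{1/2+o(1)}$ values $d\leq X$ (see the end of Section \ref{sec:poly}). Our results compare numbers with the same index. They do not decide whether an individual trace is transcendental when $f$ is not weakly holomorphic.
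\end{remark}

The proof starts from the expansion of the traces in the exponentials $e^{\pi m\sqrt D/a}$. We locate the first cluster of primes $\ell$ that are not inert, and regard the exponentials with $\ell\mid a$ as new variables. Differentiating with respect to these variables shows that every polynomial in the truncated expansions is exponentially larger than its partial derivatives. Hence its leading term survives the truncation error. Because the cluster is the first one, the leading coefficient involves only few roots of unity, and we can bound it from below.

Section \ref{sec:prelim} collects background material and the expansion of the traces. In Section \ref{sec:linear} we treat the linear relations, and in Section \ref{sec:weyl} the exponential sums in the expansion. Section \ref{sec:poly} contains the main argument and the proofs of the theorems. The examples are derived in Section \ref{sec:ex}.

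\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic Maa\ss{} forms and the raising operator}
Since $N$ is square-free, the cusps of $\G_0(N)$ are the points $W_{N'}\infty$ with $N'\mid N$. For $m\geq1$ we fix $F_{k,m}\in H_{-2k}(N)$ with polar part $q^{-m}$ at $\infty$ and no pole at the other cusps. Such forms exist, and a form without poles is $0$ for $k\geq1$ and constant for $k=0$ \cite[Section 3]{BF04}. Thus the $F_{k,m}|W_{N'}$ span $H_{-2k}(N)$ modulo forms without poles.

Let $y=\Im(z)$ and $R_\kappa=2i\frac{\partial}{\partial z}+\kappa y^{-1}$, so that $R^k_{-2k}=R_{-2}\circ\dots\circ R_{-2k}$. From
\[
 R_\kappa(y^{-j}q^{-m})=\big(4\pi my^{-j}+(\kappa-j)y^{-j-1}\big)q^{-m}
\]
we obtain
\begin{equation}\label{eq:theta}
 (4\pi)^{-k}R_{-2k}^kq^{-m}=m^k\,\theta_k\Big(\frac1{4\pi my}\Big)q^{-m}
\end{equation}
with $\theta_k\in\Z[x]$. The leading coefficient of $\theta_k$ is $\prod_{j=0}^{k-1}(j-2k)$, so its degree is exactly $k$.

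\subsection{Genus characters and Weyl sums}
We use the following facts from \cite[Sections I.1 and I.2]{GKZ}. If $\Delta=\Delta'\Delta''$ is a factorization into discriminants and $N=N_1N_2$ with $\gcd(\Delta',N_1a')=\gcd(\Delta'',N_2c)=1$, then
\begin{equation}\label{eq:chi}
 \chi_\Delta([Na',b,c])=\Big(\frac{\Delta'}{N_1a'}\Big)\Big(\frac{\Delta''}{N_2c}\Big).
\end{equation}
If there are no such factorizations, the value is $0$. The function $\chi_\Delta$ is invariant under $\G_0(N)$ and all $W_{N'}$. The involution $W_{N'}$ maps $\cQ_{N,D,\beta}$ onto $\cQ_{N,D,\beta(N')}$, where
\[
 \beta(N')\equiv-\beta\pmod{2N'},\qquad\beta(N')\equiv\beta\pmod{2N/N'}.
\]
Hence the trace of $f|W_{N'}$ over $\cQ_{N,D,\beta}$ equals the trace of $f$ over $\cQ_{N,D,\beta(N')}$.

For a positive multiple $a$ of $N$ we define the Weyl sum
\[
 S_\beta(m,a)=\sum_{\substack{b\bmod2a,\ b\equiv\beta\,(2N)\\ b^2\equiv-D\,(4a)}}\chi_\Delta\Big(\Big[a,b,\frac{b^2+D}{4a}\Big]\Big)\,e\Big(\frac{mb}{2a}\Big).
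\]
For all other $a\in\Q$ we put $S_\beta(m,a)=0$. We call a prime $p$ \emph{admissible} if $\big(\frac{-D}p\big)\neq-1$. If $S_\beta(m,a)\neq0$, then all prime factors of $a$ are admissible.

\begin{lemma}\label{lm:exp}
Let $N'\mid N$ and $\eta\geq2m/\sqrt D$. Then $\mt_\Delta(F_{k,m}|W_{N'};d,h)$ equals
\[
 \sum_{m/a>\eta}m^kS_{\beta(N')}(m,a)\,\theta_k\Big(\frac a{2\pi m\sqrt D}\Big)e^{\pi m\sqrt D/a}+O\big(De^{\pi\eta\sqrt D}\big).
\]
The implied constant depends only on $F_{k,m}$ and $N$.
\end{lemma}

\begin{proof}
We may assume that $N'=1$. Put $Y=\eta\sqrt D/2m\geq1$. The only elements of $\G_0(N)/\{\pm1\}$ that identify points with $y>Y$ are translations. So the classes with a representative satisfying $\Im(\alpha_Q)>Y$ correspond to the pairs $(a,b\bmod2a)$ with $m/a>\eta$, and their stabilizers are trivial. For $y\geq1$ the function $\partial F_{k,m}$ differs from \eqref{eq:theta} by a bounded amount. This gives the sum. At the remaining points we have $\partial F_{k,m}=O(e^{2\pi mY})$, because $\partial F_{k,m}$ is bounded near the other cusps. There are $O(D)$ classes in total.
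\end{proof}

\subsection{Two analytic results}
The first result goes back to Feldman. We state a weak form of the measure in \cite{Wal}.

\begin{theorem}\label{thm:pi}
There is an absolute constant $c$ with the following property. Let $n\geq1$ and $H\geq3$. If $0\neq R\in\Z[x]$ has degree at most $n$ and coefficients bounded by $H$, then $\abs{R(\pi)}\geq\exp(-cn^3\log H)$.
\end{theorem}

The second is proved in \cite{OAI}, even with $7/8$ in place of $11/12$; see also \cite{Liu}.

\begin{theorem}\label{thm:qrh}
No Dirichlet $L$-function has a zero with real part greater than $11/12$.
\end{theorem}

\subsection{Generic families}

\begin{lemma}\label{lm:stable}
A generic family remains generic if we apply a fixed dominant polynomial map with algebraic coefficients, or if we multiply its coordinates by fixed integral powers of $\sqrt d$.
\end{lemma}

\begin{proof}
Let $P$ be non-constant and $(g,\varepsilon)$-small at $d$. Its pull-back is non-constant. After multiplication by a positive integer of size $d^{O(1)}$ it is $(g',\varepsilon/2)$-small at $d$, for a fixed $g'$ and all large $d$. Finally, $d^{-O(1)}\exp(d^{1/2-\varepsilon/2})\geq\exp(d^{1/2-\varepsilon})$ for large $d$.
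\end{proof}

\section{Linear relations}\label{sec:linear}

The first lemma expresses classical properties of Heegner divisors.

\begin{lemma}\label{lm:rel}
The forms $\varphi-\varphi|W_p$ in the definition of $U_k(D)$ have trace $0$.
\end{lemma}

\begin{proof}
If $p\mid D$, then $p\mid\beta$. Hence $\beta(p)=\beta$, and the claim follows.

Let $p\nmid D$ and $Q\in\cQ_{N/p,D,\beta}$. The cosets $\gamma\G_0(N)$ in $\G_0(N/p)$ correspond to the points of $\mathbb P^1(\mathbb F_p)$ through the first column of $\gamma$. The first coefficient of $Q\circ\gamma$ is divisible by $p$ exactly when this point is a zero of $Q$. Since $-D$ is the square of a unit $b_0\in\Z_p$, the form $Q$ is $\mathrm{SL}_2(\Z_p)$-equivalent to $[0,b_0,0]$. So there are two zeros, and they give the two distinct middle coefficients $\pm\beta$ modulo $2p$. Thus exactly one coset carries $Q$ into $\cQ_{N,D,\beta}$.

By \eqref{eq:chi} the genus characters of level $N$ and $N/p$ agree on $\cQ_{N,D,\beta}$. Therefore the trace of $\varphi\in H_{-2k}(N/p)$ is the same at both levels. It depends only on $\beta$ modulo $2N/p$, so it does not change when $\beta$ is replaced by $\beta(p)$.
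\end{proof}

We call a pair $(m,N')$ with $N'\mid N$ \emph{reduced} if $\gcd(N',mD)=1$.

\begin{lemma}\label{lm:reduce}
Modulo $U_k(D)$, every $F_{k,m}|W_{N'}$ is an integral linear combination of forms belonging to reduced pairs.
\end{lemma}

\begin{proof}
We use induction on $mN'$. If a prime $p$ divides $\gcd(N',D)$, we may replace $N'$ by $N'/p$. Now let $p\mid\gcd(N',m)$ and $p\nmid D$. Choose $\varphi\in H_{-2k}(N/p)$ with polar part $q^{-m/p}$ at $\infty$ and no other pole. We have $(\varphi|W_p)(z)=p^{-k}\varphi(pz)$. Hence $\varphi$ and $F_{k,m/p}+p^{-k}F_{k,m}|W_p$ have the same polar parts at level $N$, and
\[
 F_{k,m}|W_p\equiv F_{k,m}+p^k\big(F_{k,m/p}|W_p-F_{k,m/p}\big)\pmod{U_k(D)}.
\]
We apply $W_{N'/p}$, which preserves $U_k(D)$. This expresses $F_{k,m}|W_{N'}$ through pairs with smaller product.
\end{proof}

\section{Weyl sums and small primes}\label{sec:weyl}

We first record the usual twisted multiplicativity of the Weyl sums. What matters for us is that the factor at $\ell$ never vanishes.

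\begin{lemma}\label{lm:factor}
Let $N\mid a$, let $\ell\nmid2a\Delta$ be an admissible prime, and let $u\ell\equiv1\pmod{2a}$. Then
\[
 S_\beta(m,a\ell)=\sigma_\ell(m/a)\,S_\beta(um,a),
\]
where $\sigma_\ell(m/a)\neq0$ depends only on $\ell$, $\Delta$, $D$ and the ratio $m/a$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi} we have $\chi_\Delta([a\ell,b,c])=\big(\frac\Delta\ell\big)\chi_\Delta([a,b,c\ell])$. The Chinese remainder theorem now gives the formula with
\[
 \sigma_\ell(m/a)=\Big(\frac\Delta\ell\Big)\sum_{\substack{b\bmod\ell\\ b^2\equiv-D\,(\ell)}}e\Big(\frac{m\,\overline{2a}\,b}\ell\Big),
\]
where $\overline{2a}$ is the inverse of $2a$ modulo $\ell$. The sum is $1$ or $\zeta+\zeta^{-1}$ with $\zeta^\ell=1$. It is non-zero because $\ell$ is odd.
\end{proof}

Next we show that a bounded number of Weyl sums separates the reduced pairs. Put $\lambda_*=N^{-N}$.

\begin{lemma}\label{lm:span}
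Let $\gcd(u,N)=1$. Let $x_{m,N'}\in\C$ be given for the reduced pairs with $m\leq m_0$, and assume that
\begin{equation}\label{eq:kill}
 \sum_{(m,N')}x_{m,N'}\,S_{\beta(N')}(um,m/\lambda)=0
\end{equation}
for all rational $\lambda\geq\lambda_*$. Then all $x_{m,N'}$ vanish.
\end{lemma}

\begin{proof}
Suppose not, and let $m$ be maximal such that some $x_{m,N'}$ is non-zero. Let $N_1$ be the product of the primes $p\mid N$ with $p\nmid mD$. The pair $(m,N')$ is reduced exactly when $N'\mid N_1$. For $1\leq t\leq N$ we take $a=NN_1^{t-1}$ and $\lambda=m/a\geq\lambda_*$. If $m'/\lambda$ is a multiple of $N$, then $m\mid m'N_1^{t-1}$, and so $m\mid m'$. By maximality only $m$ contributes to \eqref{eq:kill}.

By Hensel's lemma the sum $S_{\beta(N')}(um,a)$ has exactly one term, say $b_{N'}$. Its genus character is $\big(\frac\Delta{N_1^{t-1}}\big)=1$. Modulo the $p$-part of $2a$ we have $b_{N'}\equiv-b_1$ if $p\mid N'$, and $b_{N'}\equiv b_1$ otherwise. Since $umb_1$ is prime to $N_1$, it follows that
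\[
 S_{\beta(N')}(um,a)=e\Big(\frac{umb_1}{2a}\Big)\prod_{p\mid N'}\xi_{p,t},
\]
where $\xi_{p,t}$ is a primitive $p^t$-th root of unity independent of $N'$. Thus
\begin{equation}\label{eq:system}
 \sum_{N'\mid N_1}x_{m,N'}\prod_{p\mid N'}\xi_{p,t}=0\qquad(1\leq t\leq N).
\end{equation}

Let $K_t$ be the field of $N_1^t$-th roots of unity. The solution space of the first $t$ equations is defined over $K_t$. For $t\geq1$ the field $K_{t+1}$ has degree $N_1$ over $K_t$. It is generated by the $\xi_{p,t+1}$, whose degrees over $K_t$ are at most $p$. So the products $\prod_{p\mid N'}\xi_{p,t+1}$ are linearly independent over $K_t$. Therefore equation $t+1$ lowers the dimension of the solution space, unless this dimension is already $0$. The first equation is non-trivial, and there are at most $N$ unknowns. Hence \eqref{eq:system} has only the zero solution, a contradiction.
\end{proof}

Finally we locate the first cluster of admissible primes.

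\begin{lemma}\label{lm:primes}
Fix positive integers $s$ and $M$, and real numbers $0<\delta\leq1$ and $L_0\geq2$. For every large $D$ there is an $L$ with $L_0\leq L\leq(\log D)^{25}$ such that
\begin{enumerate}
\item the interval $(L,(1+\delta)L]$ contains $s$ admissible primes that are congruent to each other modulo $M$,
\item there are only $O(\log L)$ admissible primes up to $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=\big(\frac{-D}\cdot\big)$ and $x=(\log D)^{25}$. Theorem \ref{thm:qrh} and the explicit formula \cite[Chapters 19 and 20]{Dav} give
\[
 \sum_{p\leq x}\chi(p)\log p\ll x^{11/12}\log^2(Dx)=o(x).
\]
So there are $\gg x/\log x$ admissible primes up to $x$. Consider the intervals $(L,(1+\delta)L]$ with $L=L_0(1+\delta)^i\leq x$ and $i\geq0$. There are $O(\log x)$ of them, so one of them contains at least $sM$ admissible primes. We take the first such interval. Then (1) follows from the box principle, and (2) from minimality.
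\end{proof}

\section{Polynomial relations}\label{sec:poly}

We fix integers $K\geq0$ and $m_0\geq1$, a finite set of discriminants $\Delta$ of the same sign, and the value of $\gcd(d,N)$. Let $I$ be the set of tuples $\iota=(\Delta,k,m,N')$ such that $0\leq k\leq K$, $1\leq m\leq m_0$ and $(m,N')$ is reduced for $D=\abs\Delta d$. This set does not depend on $d$. We write
\[
 t_\iota(d,h)=\mt_\Delta(F_{k,m}|W_{N'};d,h),\qquad t(d,h)=(t_\iota(d,h))_{\iota\in I}.
\]

\begin{theorem}\label{thm:core}
Every family of the form $x(d,h)=t(d,h)+O(d^C)$, with $C$ fixed, is generic.
\end{theorem}

We fix $g$ and $\varepsilon$, and let $d$ be large. In this section implied constants may depend on all the fixed data, but not on $d$, $h$ or the polynomial $P$.

\subsection{A formal expansion}
Let $\Lambda$ be the finite set of numbers $m/a>\lambda_*/2$ with $1\leq m\leq m_0$ and $N\mid a$. We put
\begin{gather*}
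 s=(K+1)\abs\Lambda,\qquad\Sigma=(K+1)\sum_{\lambda\in\Lambda}\lambda,\qquad\delta=\frac{\lambda_*}{4\Sigma}\leq\frac14,\\
 C_0=\frac{4m_0}{\lambda_*},\qquad M=2\,C_0!\prod_\Delta\abs\Delta,\qquad L_0=gm_0M.
\end{gather*}
For each $\Delta$ we apply Lemma \ref{lm:primes} to $D=\abs\Delta d$. It gives a number $L_\Delta$ and primes $\ell_{\Delta,1},\dots,\ell_{\Delta,s}$. We set
\[
 \kappa_\Delta=\frac{\sqrt{\abs\Delta}\,\lambda_*}{L_\Delta},\qquad L=\max_\Delta L_\Delta.
\]
Of the upper bound for $L$ we only use that
\begin{equation}\label{eq:L}
 \log L\ll(\log d)^{1/3}.
\end{equation}

Let $\mathcal A$ be the $\C$-algebra whose basis consists of the monomials
\[
 E^\omega\prod_{\Delta,j}T_{\Delta,j}^{\rho_{\Delta,j}},\qquad\omega\in\R,\quad\rho_{\Delta,j}\in\Q.
\]
We give this monomial the weight
\[
 \omega+\sum_{\Delta,j}\frac{\sqrt{\abs\Delta}\,\rho_{\Delta,j}}{\ell_{\Delta,j}}.
\]
For $Z\in\mathcal A$ let $w(Z)$ be the largest weight of a monomial in $Z$, with $w(0)=-\infty$. Since $\mathcal A$ is a graded integral domain, we have $w(ZZ')=w(Z)+w(Z')$. Let $\ev:\mathcal A\to\C$ be the homomorphism that sends a monomial of weight $w$ to $e^{\pi w\sqrt d}$.

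Let $\iota=(\Delta,k,m,N')\in I$ and let $a$ be a positive multiple of $N$. We call the pair $(\iota,a)$ \emph{retained} in the following two cases, and attach a monomial $[\iota,a]$ to it.
\begin{enumerate}
\item No $\ell_{\Delta,j}$ divides $a$, and $m/a>\lambda_*/(2L_\Delta)$. Then $[\iota,a]=E^{\sqrt{\abs\Delta}\,m/a}$.
\item We have $a=a_0\ell_{\Delta,j}$ with $m/a_0>\lambda_*/2$. Then $[\iota,a]=T_{\Delta,j}^{m/a_0}$.
\end{enumerate}
In case (2) we have $N\mid a_0$ and $a_0<C_0$, so $j$ is unique. In both cases $a<C_0L_\Delta$, and $[\iota,a]$ has weight $\sqrt{\abs\Delta}\,m/a$. We define $X=(X_\iota)\in\mathcal A^I$ by
\begin{equation}\label{eq:X}
 X_\iota=\sum_{(\iota,a)\text{ retained}}m^kS_{\beta(N')}(m,a)\,\theta_k\Big(\frac a{2\pi m\sqrt D}\Big)\,[\iota,a].
\end{equation}
Every pair with $m/a>\lambda_*/(2L_\Delta)$ is retained, and there are only $O(1)$ further retained pairs. So Lemma \ref{lm:exp} gives
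\begin{equation}\label{eq:z}
 x_\iota(d,h)=\ev(X_\iota)+z_\iota,\qquad\abs{z_\iota}\leq d^{O(1)}e^{\pi\kappa_\Delta\sqrt d/2}.
\end{equation}

\subsection{Differentiation lowers the weight}
The next lemma is the heart of the proof. The gain $3\kappa_\Delta/4$ exceeds the exponent $\kappa_\Delta/2$ of the error in \eqref{eq:z}.

\begin{lemma}\label{lm:gradient}
For every $P\in\C[y_\iota:\iota\in I]$ and every $\iota=(\Delta,k,m,N')\in I$ we have
\[
 w\Big(\frac{\partial P}{\partial y_\iota}(X)\Big)\leq w(P(X))-\frac34\kappa_\Delta.
\]
\end{lemma}

\begin{proof}
We fix $\Delta$ and write $\ell_j$ and $T_j$ for $\ell_{\Delta,j}$ and $T_{\Delta,j}$. Choose $u$ with $u\ell_j\equiv1\pmod M$ for all $j$. For $\lambda\in\Lambda$ and $0\leq k\leq K$ let $v_{\lambda,k}\in\C^I$ have the entry $m^kS_{\beta(N')}(um,m/\lambda)$ at $(\Delta,k,m,N')$, and the entry $0$ at all tuples with another $\Delta$ or $k$. By Lemma \ref{lm:span}, the $v_{\lambda,k}$ with $\lambda\geq\lambda_*$ span all coordinate vectors that belong to $\Delta$. It therefore suffices to prove the bound for
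\[
 \phi_{\lambda,k}=(\nabla P)(X)\cdot v_{\lambda,k},\qquad\lambda\geq\lambda_*.
\]

The derivation $\mathcal D_j=T_j\,\partial/\partial T_j$ of $\mathcal A$ does not increase $w$. By Lemma \ref{lm:factor} we have $\mathcal D_jX=\sum_{\lambda,k}J_{j,(\lambda,k)}v_{\lambda,k}$, where
\[
 J_{j,(\lambda,k)}=\lambda\,\sigma_{\ell_j}(\lambda)\,\theta_k\Big(\frac{\ell_j}{2\pi\lambda\sqrt D}\Big)T_j^\lambda.
\]
The chain rule gives the $s\times s$ system
\begin{equation}\label{eq:chain}
 \mathcal D_j(P(X))=\sum_{\lambda,k}J_{j,(\lambda,k)}\,\phi_{\lambda,k}\qquad(1\leq j\leq s).
\end{equation}

We claim that $\det J\neq0$. We use the Laplace expansion along the blocks of $K+1$ columns with fixed $\lambda$. Its terms correspond to the maps $j\mapsto\lambda(j)\in\Lambda$ that take each value $K+1$ times. Different maps give different monomials $\prod_jT_j^{\lambda(j)}$. The coefficient of such a monomial is, up to sign, the product of the non-zero numbers $\lambda(j)\sigma_{\ell_j}(\lambda(j))$ and of the determinants
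\[
 \det\Big(\theta_k\Big(\frac{\ell_j}{2\pi\lambda\sqrt D}\Big)\Big)_{\lambda(j)=\lambda,\ 0\leq k\leq K}.
\]
Since $\theta_k$ has degree $k$, these are non-zero multiples of Vandermonde determinants with distinct nodes. This proves the claim.

Recall that $L_\Delta<\ell_j\leq(1+\delta)L_\Delta$. Hence
\[
 w(\det J)\geq\frac{\sqrt{\abs\Delta}\,\Sigma}{(1+\delta)L_\Delta}.
\]
A minor obtained by deleting one row and the column $(\lambda,k)$ has weight at most $\sqrt{\abs\Delta}\,(\Sigma-\lambda)/L_\Delta$. Applying Cramer's rule to \eqref{eq:chain}, we find
\[
 w(\phi_{\lambda,k})\leq w(P(X))-\frac{\sqrt{\abs\Delta}\,(\lambda-\delta\Sigma)}{L_\Delta}.
\]
As $\delta\Sigma=\lambda_*/4$, this is the required bound for $\lambda\geq\lambda_*$.
\end{proof}

\subsection{The leading term}
By a \emph{word} we mean a list of at most $g$ retained pairs $(\iota,a)$ whose coefficients in \eqref{eq:X} are non-zero. Its monomial is the product of the $[\iota,a]$, and its weight is the weight of that monomial. If $\deg P\leq g$, then every monomial of $P(X)$ comes from a word.

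\begin{lemma}\label{lm:words}
The following statements hold.
\begin{enumerate}
\item Distinct weights of words differ by at least $L^{-O(1)}$.
\item Words of the same weight have the same monomial.
\item For each weight there is a positive integer $A\leq d^{o(1)}$ such that $2a\mid A$ for all pairs $(\iota,a)$ in all words of that weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight of a word is $\sum_\Delta\sqrt{\abs\Delta}\,\mu_\Delta$, where $\mu_\Delta$ is the sum of the fractions $m/a$ over its pairs that belong to $\Delta$. The difference of two weights becomes an algebraic integer after multiplication by an integer of size $O(L^{2g})$. This algebraic integer has bounded degree, and its conjugates are $O(L^{2g})$. Taking the norm gives (1).

The numbers $\sqrt{\abs\Delta}$ are linearly independent over $\Q$, because the $\Delta$ are distinct fundamental discriminants of the same sign. So the weight determines each $\mu_\Delta$. Fix $\Delta$ and a prime $p>L_\Delta$. If $p$ divides $a$ for a retained pair belonging to $\Delta$, then $a=pa'$ with $a'<C_0$. Let $\rho_p$ be the sum of the fractions $m/a'$ over these pairs in the word. Then $M\rho_p$ is an integer, and
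\[
 0\leq M\rho_p\leq L_0<p,\qquad M\rho_p\equiv Mp\,\mu_\Delta\pmod{p\Z_p}.
\]
Thus the weight determines $\rho_p$. For $p=\ell_{\Delta,j}$ this number is the exponent of $T_{\Delta,j}$. The exponent of $E$ is then determined as well, which proves (2).

Moreover, $p$ occurs in one of the pairs belonging to $\Delta$ exactly when $\rho_p>0$. So all words of a given weight involve the same primes $p>L_\Delta$. There are at most $g$ of them, since each $a$ contains at most one. All other prime factors of the numbers $a$ are admissible and at most $L_\Delta$. By Lemma \ref{lm:primes} there are $O(\log L)$ such primes. Each prime power that occurs is $O(L)$. Hence we may take $A=\exp(O(\log^2L))$, which is $d^{o(1)}$ by \eqref{eq:L}.
\end{proof}

We now put $H=\exp(d^{1/2-\varepsilon})$.

\begin{lemma}\label{lm:coeff}
Let $P$ be $(g,\varepsilon)$-small at $d$. Then every non-zero coefficient of $P(X)$ has absolute value at least $\exp(-d^{1/2-\varepsilon/2})$.
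\end{lemma}

\begin{proof}
The coefficient is a sum over words of one weight, and we take $A$ from Lemma \ref{lm:words}. By \eqref{eq:X} the coefficient equals $\pi^{-gK}R(\pi)$ for a non-zero polynomial $R$ of degree at most $gK$. The coefficients of $R$ lie in the field generated by $e(1/A)$, the numbers $\sqrt{\abs\Delta d}$ and the coefficients of $P$. This field has degree $n\leq d^{o(1)}$.

We multiply $R$ by $(2\,m_0!\prod_\Delta\abs\Delta d)^{gK}=d^{O(1)}$. Its coefficients are then algebraic integers whose conjugates are bounded by $Hd^{O(1)}$. Here we use that there are $L^{O(1)}$ words, and that $S_\beta(m,a)$ is a sum of at most $2a$ roots of unity. The product of the $n$ conjugates of $R$ is a non-zero polynomial in $\Z[x]$ of degree $O(n)$ and logarithmic height $O(n\log H)$. We apply Theorem \ref{thm:pi} to this product and bound the other $n-1$ factors from above. We obtain
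\[
 \log\abs{R(\pi)}\geq-O(n^4\log H)\geq-d^{1/2-\varepsilon+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $P$ be non-constant and $(g,\varepsilon)$-small at $d$. Write $P(y+z)=\sum_\alpha P_\alpha(y)z^\alpha$ and $w_0=w(P(X))$. We put $\kappa_\iota=\kappa_\Delta$ if $\iota$ belongs to $\Delta$, and $\kappa=\min_\Delta\kappa_\Delta\gg1/L$. Repeated use of Lemma \ref{lm:gradient} gives
\begin{equation}\label{eq:Palpha}
 w(P_\alpha(X))\leq w_0-\frac34\sum_\iota\alpha_\iota\kappa_\iota.
\end{equation}
Some $P_\alpha$ with $\alpha\neq0$ is a non-zero constant. Hence $P(X)\neq0$ and $w_0\geq3\kappa/4$.

By Lemma \ref{lm:words}, exactly one monomial of $P(X)$ has weight $w_0$, and all others have weight at most $w_0-L^{-O(1)}$. Let $\gamma\neq0$ be the coefficient of this monomial. For every $\alpha$ the absolute values of the coefficients of $P_\alpha(X)$ have sum at most $Hd^{O(1)}$. From \eqref{eq:z} and \eqref{eq:Palpha} we obtain
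\begin{align*}
 P(x(d,h))&=\ev(P(X))+\sum_{\alpha\neq0}\ev(P_\alpha(X))\,z^\alpha\\
 &=e^{\pi w_0\sqrt d}\Big(\gamma+O\Big(Hd^{O(1)}\big(e^{-\sqrt d\,L^{-O(1)}}+e^{-\pi\kappa\sqrt d/4}\big)\Big)\Big).
\end{align*}
By \eqref{eq:L} the error term is at most $\exp(-d^{1/2-o(1)})$. By Lemma \ref{lm:coeff} it is therefore less than $\abs\gamma/2$. We conclude that
\[
 \abs{P(x(d,h))}\geq\frac12\exp\Big(\frac{3\pi}4\kappa\sqrt d-d^{1/2-\varepsilon/2}\Big)\geq\exp(d^{1/2-\varepsilon}).\qedhere
\]
\end{proof}

\subsection{Proofs of the results of the introduction}

\begin{corollary}\label{cor:matrix}
Let $B$ be a fixed matrix with algebraic entries and linearly independent rows. Then every family $B\,t(d,h)+O(d^C)$ is generic.
\end{corollary}

\begin{proof}
Using a right inverse of $B$, we write the family as $B\,x(d,h)$ with $x(d,h)=t(d,h)+O(d^C)$. Now we apply Theorem \ref{thm:core} and Lemma \ref{lm:stable}.
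\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces} and Corollary \ref{cor:ML}]
The space $U_k(\abs\Delta d)$ equals $U_k(\abs\Delta N_0)$. By Lemma \ref{lm:reduce}, each $f_i$ is congruent modulo this space to an algebraic linear combination of the $F_{k_i,m}|W_{N'}$ with $(m,N')$ reduced. For suitable $K$ and $m_0$, Lemma \ref{lm:rel} gives an algebraic matrix $B$ with
\[
 \mt(d,h)=B\,t(d,h)+O(d).
\]
The error comes from constants in weight $0$. Under the assumption of Theorem \ref{thm:traces} the rows of $B$ are linearly independent, and Corollary \ref{cor:matrix} applies.

In Corollary \ref{cor:ML} there is no error term, and we let $V$ be the image of $B$. Suppose that $P$ does not vanish on $\C\times V$. Then $P(d,By)$ is a non-zero polynomial in $y$ for all large $d$. Either it is constant, or a fixed multiple of it is non-constant and small at $d$. In both cases it does not vanish at $t(d,h)$ for large $d$.
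\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We take $N=1$ and $\Delta>0$. Each weight in $3/2+2\Z$ is either $3/2+k$ with $k\geq0$ even, or $1/2-k$ with $k\geq1$ odd. We put $e_k=k/2$ in the first case and $e_k=-(k+1)/2$ in the second.

The lift of $F_{k,m}$ is computed in \cite[Section 4]{Alf}; for $k=0$ see \cite{Zag,AE}. In scalar notation and after division by a constant, it is a form of this weight in the plus space with the following two properties. Its polar part is $\sum_{n\mid m}\gamma_nq^{-\Delta n^2}$ with algebraic $\gamma_n$ and $\gamma_m\neq0$. For $d>0$ its $d$-th coefficient is $d^{e_k}\mt_\Delta(F_{k,m};d,h)$. Here we normalize $F_{0,m}$ to have constant term $0$.

Every positive integer congruent to $0$ or $1$ modulo $4$ is of the form $\Delta m^2$. So each $G_i$ is an algebraic linear combination of these lifts and a form without poles. The latter is a holomorphic modular form \cite[Section 3]{BF04}, and its coefficients grow polynomially. Therefore
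\[
 \big(d^{-e_{k_i}}c_i(d)\big)_i=B\,t(d,h)+O(d^C)
\]
with an algebraic matrix $B$. Different weights correspond to different $k$, so the assumption on the polar parts shows that the rows of $B$ are linearly independent. The theorem follows from Corollary \ref{cor:matrix} and Lemma \ref{lm:stable}.
\end{proof}

\begin{remark}
Theorem \ref{thm:qrh} was used only to obtain \eqref{eq:L}. Without it, let $y=\exp((\log X)^{1/3})$, and consider the $d\in(X/2,X]$ for which, for some $\Delta$, the first interval in the proof of Lemma \ref{lm:primes} lies beyond $y$. For such $d$ there are $O(\log y)$ admissible primes up to $y$, and there are $X^{o(1)}$ possibilities for the set of these primes. Modulo each remaining odd prime up to $y$, the number $d$ avoids at least half of the residue classes. The products of $\lfloor\log X/(2\log y)\rfloor$ distinct remaining primes give $X^{1/2-o(1)}$ square-free integers up to $\sqrt X$. By the large sieve there are at most $X^{1/2+o(1)}$ such $d$.
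\end{remark}

\section{Examples}\label{sec:ex}

In both examples the coordinates are rational numbers. By expanding the coefficients of a complex polynomial in a basis over $\Q$, we may assume that $P$ has integral coefficients. The finiteness statements then follow from genericity as in the proof of Corollary \ref{cor:ML}.

\subsection{Class polynomials}

\begin{corollary}
For every $\nu$ the vectors $(e_1(d),\dots,e_\nu(d))$ are generic.
\end{corollary}

\begin{proof}
We take $N=\Delta=1$ and $k=0$. The functions $j,j^2,\dots,j^\nu$ are linearly independent modulo constants, so their traces are generic by Theorem \ref{thm:traces}. We have
\[
 1+\sum_{m\geq1}e_m(d)X^{-m}=\exp\Big(-\sum_{m\geq1}\frac{\mt_1(j^m;d,h)}mX^{-m}\Big).
\]
Thus $(e_1(d),\dots,e_\nu(d))$ is the image of the vector of traces under a fixed polynomial automorphism over $\Q$. Now Lemma \ref{lm:stable} applies.
\end{proof}

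\subsection{Partitions, smallest parts and $f(q)$}

\begin{corollary}
The vectors $(p(n),\mathrm{spt}(n),a_f(n))$, indexed by $d=24n-1$, are generic.
\end{corollary}

\begin{proof}
We take $N=6$ and $\Delta=r=h=1$. There are weakly holomorphic forms $\Phi_1$ of weight $-2$ and $\Phi_2,\Phi_3$ of weight $0$ such that
\begin{align*}
 d\,p(n)&=\mt_1(\Phi_1;d,1),\\
 12\,\mathrm{spt}(n)+d\,p(n)&=\mt_1(\Phi_2;d,1),\\
 -\sqrt d\,a_f(n)&=\Im\big(\mt_1(\Phi_3;d,1)\big).
\end{align*}
These formulas are due to Bruinier and Ono \cite{BO}, Ahlgren and Andersen \cite{AA}, and Bruinier and Schwagenscheidt \cite{BS}, respectively. For fundamental discriminants the last one goes back to \cite{Alf}.

Each $\Phi_i$ has rational coefficients and equals $q^{-1}+O(1)$. It is an eigenform of $(W_2,W_3)$, with eigenvalues $(-1,-1)$ for $i=1,2$ and $(1,-1)$ for $i=3$. Complex conjugation of a trace replaces $\beta$ by $-\beta$, and $\Phi_3|W_6=-\Phi_3$. So the third trace is purely imaginary, and it equals $-i\sqrt d\,a_f(n)$.

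Since $\gcd(d,6)=1$, all pairs $(1,N')$ are reduced. Up to constants, the $\Phi_i$ are combinations of the corresponding forms with linearly independent coefficient vectors. By Corollary \ref{cor:matrix} their traces are generic, and Lemma \ref{lm:stable} completes the proof.
\end{proof}

\end{document}
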